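\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title[Strong approximation of powers of real numbers]{On the strong approximation of powers of real numbers by independent points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Lebesgue almost every $x>1$ the sequence $(x^n)_{n=1}^\infty$ is known to have Poissonian correlations modulo one. We strengthen this law of large numbers to a strong approximation theorem. A random base $x$ can be coupled with independent uniform points so that, almost surely, the correlation counts of every order and the gap counts of the first $N$ terms differ by at most a power of $\log N$, while the largest and the smallest gaps differ by at most $N^{-4}$. An error of order at least $\log N$ is unavoidable, even for pair correlations. The base may be drawn from any non-atomic self-similar measure. The proof combines a replacement argument with a bound for oscillatory integrals whose phases have arbitrarily many terms.
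\end{abstract}

\maketitle

\section{Introduction}

Let $u=(u_n)_{n=1}^\infty$ be a sequence in $\T=\R/\Z$, and write $\|t\|$ for the distance from $t\in\T$ to $0$. The pair correlation function of $u$ is
$$R_N(u,s)=\frac1N\,\#\Big\{1\le m\ne n\le N:\|u_m-u_n\|\le \frac sN\Big\},$$
and the pair correlations are called Poissonian if $R_N(u,s)\to2s$ for each $s>0$. The model case is a sequence $U=(U_n)_{n=1}^\infty$ of independent, uniformly distributed points, which has this property almost surely.

There are finer ways to compare $u$ with $U$. For arcs $\mathbf I=(I_1,\dots,I_k)$, let $C_N(u,\mathbf I)$ be the number of $k$-tuples of distinct indices $m_1,\dots,m_k\le N$ such that
$$u_{m_1}\in I_1\qquad\text{and}\qquad u_{m_i}-u_{m_1}\in I_i\quad(2\le i\le k).$$
The case $k=1$ governs the discrepancy. Taking $I_1=\T$ and $I_2,\dots,I_k$ at scale $1/N$ gives the correlations of order $k$. The points $u_1,\dots,u_N$ also cut the circle into $N$ gaps, where gaps of length zero are allowed. We write $G_N(u,r)$ for the number of gaps of length at most $r$, and $g_N^+(u)$ and $g_N^-(u)$ for the largest and the smallest length.

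Our subject is the sequence
$$X=(\xi x^n\bmod 1)_{n=1}^\infty,\qquad x>1,$$
where $\xi\ne0$ is fixed, the main case being $\xi=1$. Koksma \cite{Koks} showed that it is equidistributed for almost every $x$, and Aistleitner \cite{A} found the law of the iterated logarithm for its discrepancy. Aistleitner and Baker \cite{AB} proved that $(x^n)$ has Poissonian pair correlations for almost every $x>1$. They conjectured the same for higher correlations and for gaps, in analogy with the theorem of Rudnick and Zaharescu \cite{RZ} on lacunary sequences. Their conjecture was settled by Aistleitner, Baker, Technau and Yesha \cite{ABTY}. Algom, Chang, Wu and Wu \cite{ACWW} then replaced Lebesgue measure by an arbitrary non-atomic self-similar measure. For dilates of a fixed lacunary sequence, Peres and Yang \cite{PY} recently proved that the largest gap is almost surely asymptotic to $(\log N)/N$.

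These theorems on correlations are laws of large numbers. They say that certain counts of order $N$ are the same for $X$ and $U$ up to $o(N)$. They do not describe the fluctuations of these counts, which for $U$ have order $\sqrt N$, and they do not detect individual gaps.

\begin{question}
How closely can the correlation and gap statistics of $X$ follow those of $U$?
\end{question}

We show that the answer is: to within a power of $\log N$, as in the Koml\'os--Major--Tusn\'ady approximation \cite{KMT}. Throughout, $\mu$ is a non-atomic self-similar probability measure with support in $(1,\infty)$. Normalised Lebesgue measure on any compact interval in $(1,\infty)$ is an example.

\begin{theorem}\label{main}
A random number $x$ with law $\mu$ and a sequence $U$ of independent uniform points can be defined on one probability space so that, almost surely, the following statements hold for all sufficiently large $N$.
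\begin{enumerate}[(i)]
\item For all $k\ge1$, all $s\ge0$ and all arcs $I_1,\dots,I_k$ with $I_2,\dots,I_k\subseteq\{t:\|t\|\le s/N\}$,
$$|C_N(X,\mathbf I)-C_N(U,\mathbf I)|\le(1+s)^{k-1}(\log N)^{61k}.$$
\item For all $r\ge0$ we have $|G_N(X,r)-G_N(U,r)|\le(\log N)^{61}$.
\item We have $|g_N^+(X)-g_N^+(U)|\le N^{-4}$ and $|g_N^-(X)-g_N^-(U)|\le N^{-4}$.
\end{enumerate}
\end{theorem}

In particular, simultaneously for all $s\geq 0$,
$$|R_N(X,s)-R_N(U,s)|\le(1+s)\frac{(\log N)^{122}}N .$$
One might hope that the pair counts can be made equal, or at least kept a bounded distance apart. This is impossible, whatever the base and whatever the coupling.

\begin{theorem}\label{lower}
Almost every realisation of $U$ has the property that for every $x>1$,
$$\limsup_{N\to\infty}\ \frac N{\log N}\sup_{0\le s\le1}|R_N(X,s)-R_N(U,s)|>0.$$
\end{theorem}

Theorem \ref{main} contains the results on the correlations and gaps of $X$ quoted above, and it allows $k$ and $s$ to grow with $N$. It also carries over to $X$ any limit theorem for these statistics of $U$, almost sure or in distribution, that is insensitive to errors of the stated size. Here are some examples.

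\begin{corollary}\label{cor}
For $\mu$-almost every $x$, and hence for Lebesgue almost every $x>1$,
\begin{equation}\label{devroye}
\limsup_{N\to\infty}\frac{Ng_N^+(X)-\log N}{\log\log N}=2,\qquad
\liminf_{N\to\infty}\big(Ng_N^+(X)-\log N+\log\log\log N\big)=-\log2.
\end{equation}
If $x$ has law $\mu$ and $s>0$ is fixed, then $\sqrt N(R_N(X,s)-2s)$ converges in distribution to a centred Gaussian of variance $4s$. Moreover $Ng_N^+(X)-\log N$ converges to the standard Gumbel law, and $N^2g_N^-(X)$ to the exponential law of mean one.
\end{corollary}

Indeed, for $U$ the laws \eqref{devroye} are due to Devroye \cite{Dev}. The Gaussian limit follows from \cite{JJ}, the Gumbel limit is classical (see \cite{Holst}), and the last limit follows from the formula
\begin{equation}\label{mingap}
\P(g_N^-(U)>r)=(1-Nr)^{N-1},\qquad 0\le r\le1/N.
\end{equation}

Let us explain the idea of the proof. The first $N$ terms of $X$ are determined, to any polynomial precision, by $\O(N)$ binary digits of $x$. For $U$ one needs about $N\log N$ digits. So the points themselves cannot be coupled, and this shortage of digits is also behind Theorem \ref{lower}. However, we shall see that the Fourier coefficients of the joint law of the powers are almost exponentially small, no matter how many powers are involved. As a result, any $N/(\log N)^{C}$ terms with indices of order $N$ look independent at polynomial precision. This is a real analogue of the powering construction of small-bias spaces \cite{AGHP}. For a bounded number of terms, estimates of this type underlie \cite{ABTY,ACWW}.

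We record our statistics on dyadic boxes and add independent noise of polylogarithmic size to each record, a device borrowed from differential privacy \cite{DNPR}. The noise has a band-limited density, as in the mollification method of \cite{DKN}. Every test applied to the noisy records can then be expanded into terms which involve few of the points. We replace the powers by independent points one at a time, in the manner of Lindeberg, and find that the law of the records barely moves in total variation. Other results in which noise turns limited independence into closeness in total variation can be found in \cite{HKK}.

We have not tried to make the exponents in Theorem \ref{main} small, and our method does not answer the following.

\begin{question}
What is the infimum of those $\beta$ for which some coupling gives $\sup_{s\le1}|R_N(X,s)-R_N(U,s)|=\O((\log N)^\beta/N)$ almost surely? Our results place it in $[1,122]$.
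\end{question}

Theorem \ref{main} will be deduced from a coupling theorem for general local statistics. Let $j$ be a large integer, which we call the \emph{level}. Put
$$\cN_j=\{m\in\Z:j^{50}<m\le2^j\},$$
and let $[t]_j$ denote $t\in\T=[0,1)$ rounded down to a multiple of $2^{-5j}$. A \emph{cell} is a dyadic arc $[i2^{-j},(i+1)2^{-j})$. A \emph{configuration} is a family $(z_m)$ of multiples of $2^{-5j}$ indexed by a subset of $\cN_j$. The configuration of a sequence $u$ is $([u_m]_j)_{m\in\cN_j}$, and $V(u)$ denotes the value of a function $V$ on this configuration. For $W\subseteq\T$, we call $V$ \emph{$W$-local} if it depends only on $\{(m,z_m):z_m\in W\}$. We consider two kinds of statistics with values in $\R^D$.

A \emph{dense statistic} is a sum $\sum_WV_W$ over the non-empty unions $W$ of at most $j^3$ cells, where $V_W$ is $W$-local and
\begin{equation}\label{dense}
\sum_{W\supseteq c}\sup\|V_W\|_1\le j^{-40}\qquad\text{for every cell }c.
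\end{equation}
A \emph{window} is a dyadic arc whose length lies in $[j^62^{-j},2j^62^{-j})$. A \emph{sparse statistic} is a sum $\sum_WV'_W$ over the windows, where $V'_W$ is $W$-local and:
\begin{enumerate}[(S1)]
\item $V'_W=0$ whenever $W$ contains more than $j^8$ points;
\item $\P(V'_W(U)\ne0)\le j^5|W|$;
\item for each $n\le2^{j/10}$, deleting the points with index at most $n$ changes $V'_W(U)$ with probability at most $2^{-j/2}|W|$.
\end{enumerate}

\begin{theorem}\label{coupling}
For each large $j$, let $T_j$ be the sum of a dense and a sparse statistic of level $j$ with values in $\R^{D_j}$, where $D_j\le e^{j^3}$. Then a random $x$ with law $\mu$ can be coupled with $U$ so that, almost surely,
$$\|T_j(X)-T_j(U)\|_\infty\le j^7\qquad\text{for all sufficiently large }j.$$
\end{theorem}

\subsection{Structure of the paper and notational conventions.}
Theorem \ref{coupling} is proved in Section \ref{sec2}, Theorem \ref{main} in Section \ref{sec3}, and Theorem \ref{lower} in Section \ref{sec4}. We write $e(t)=e^{2\pi it}$, and $|W|$ for the Lebesgue measure of $W$. The convex hull of the support of $\mu$ is $[A,B]$, and $\delta=\frac14\log A>0$. In Sections \ref{sec2} and \ref{sec3}, implied constants and positive constants $c$ depend only on $\mu$ and $\xi$. So does the meaning of ``large'', except in almost sure statements, where the threshold is random.

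\section{Proof of Theorem \ref{coupling}}\label{sec2}

For the moment let $x$ and $U$ be independent. For $0\le n\le\infty$ we write $\P_n$ and $\E_n$ for probability and expectation when $u$ is the hybrid sequence
$$u_m=\xi x^m\bmod1\quad(m\le n),\qquad u_m=U_m\quad(m>n).$$
Thus $\P_0$ describes $U$ and $\P_\infty$ describes $X$. The main step is to bound the effect of a single replacement.

\begin{proposition}\label{step}
Let $n$ be large. Let $T$ be the vector formed by any finite number of the $T_j$, and let $\Psi$ be a smooth function whose partial derivatives of every order $\ge0$ are bounded in modulus by $1$. Then
$$|\E_n\Psi(T)-\E_{n-1}\Psi(T)|\le n^{-2}.$$
\end{proposition}

Its proof rests on two lemmas. In the first there is no restriction on the number of non-zero coefficients.

\begin{lemma}\label{osc}
Let $n$ be large and $(\log n)^2\le K\le\sqrt n$. Let $P(x)=\sum_{m=1}^nh_mx^m$ have integer coefficients, with $h_n\ne0$ and $|h_m|\le e^{\sqrt n}$ for all $m$. Suppose that $|h_m|\le e^{K+\delta(n-m)}$ for all but at most $K/\log n$ values of $m$. Then for every interval $I$,
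$$\Big|\int_Ie(\xi P(x))\,d\mu(x)\Big|\le e^{-cn/K}.$$
\end{lemma}

We say that a function \emph{sees a variable only in $E$} if its value does not change when that variable moves within the complement of $E$.

\begin{lemma}\label{local}
Let $j$ be large, $M\ge j^{36}$ and $0\le n\le\infty$. Let $F$ be a function of $([u_m]_j)_{M<m\le2^j}$ with values in $[0,1]$, which sees each $u_m$ only in a set $E_m$, where $\sum_m|E_m|\le j^{13}$. Then
\begin{equation}\label{loc1}
|\E_nF-\E_0F|\le e^{-j^9}.
\end{equation}
If $F_z$ is such a function for each multiple $z\in\T$ of $2^{-5j}$, and $m_0\le M$, then
\begin{equation}\label{loc2}
\E_nF_{[u_{m_0}]_j}\le3\max_z\E_0F_z+e^{-j^8}.
\end{equation}
\end{lemma}

\subsection{Proof of Lemma \ref{osc}}
We use two known properties of $\mu$. First, there is $\alpha>0$ such that
\begin{equation}\label{frostman}
\mu(J)=\O(|J|^\alpha)
\end{equation}
for all intervals $J$ \cite[Proposition 2.2]{FL}. Second, by \cite[Corollary 1.5]{BB} there are $\eta,\kappa>0$ with the following property. If $\Lambda\geq1$ and $F\in C^2[A,B]$ is real, with $|F'|\le\Lambda$ and $\Lambda^{-1}\le|F''|\le\Lambda$, then
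\begin{equation}\label{vdc}
\int e(\lambda F)\,d\mu=\O(\Lambda^\kappa|\lambda|^{-\eta})\qquad(\lambda\neq0).
\end{equation}
For Lebesgue measure this is van der Corput's second derivative test. Our task is therefore to show that $P''$ is rarely small. Put
$$f(t)=\frac{e^{(2-n)t}P''(e^t)}{n(n-1)h_n}=\sum_{d=0}^{n-2}a_de^{-dt},\qquad\text{so that}\quad a_0=1,\quad|a_d|\le|h_{n-d}|.$$
We claim that there is a constant $C_1\geq1$ such that
\begin{equation}\label{deriv}
\max_{0\le r\le C_1K}|f^{(r)}(t_0)|\ge e^{-C_1K}\qquad\text{for all }t_0\in[\log A,\log B].
\end{equation}

Let $S$ be the set of $d\ge1$ with $|a_d|>e^{K+\delta d}$, so that $\#S\le K/\log n$. We remove these terms by setting
$$g=\prod_{d\in S}\big(1+d^{-1}\partial_t\big)f=\sum_db_de^{-dt}.$$
Then $b_0=1$, $b_d=0$ for $d\in S$, and $|b_d|\le n^{\#S}e^{K+\delta d}\le e^{2K+\delta d}$ for all $d$. Hence $g(t)=G(e^{\delta-t})$, where $G$ is a polynomial with $G(0)=1$ and $|G|\le e^{3K}$ on the unit disc.

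The point $z_0=e^{\delta-t_0}$ lies in a fixed compact subset of $(0,1)$, and the image of the disc $|t-t_0|\le\delta$ contains a disc of fixed radius about $z_0$. Move $z_0$ to the origin by an automorphism of the unit disc and apply Hadamard's three circles theorem. Since $G(0)=1$, this gives
$$\max_{|t-t_0|\le\delta}|g(t)|\ge e^{-\O(K)}.$$
By Cauchy's estimate on $|t-t_0|\le2\delta$, the terms of order greater than $r$ in the Taylor series of $g$ at $t_0$ contribute at most $2^{-r}e^{3K}$ on $|t-t_0|\le\delta$. It follows that $|g^{(r)}(t_0)|\ge e^{-\O(K)}$ for some $r=\O(K)$. Finally, $g^{(r)}$ is a linear combination of $f^{(r)},\dots,f^{(r+\#S)}$ whose coefficients are non-negative and have sum at most $2^{\#S}$. This proves \eqref{deriv}.

Let $\epsilon>0$ be a small constant and let $\Sigma=\{t\in[\log A,\log B]:|f(t)|<e^{-\epsilon n}\}$. Since $f$ and its derivatives are polynomials in $e^{-t}$ of degree less than $n$, the set $\Sigma$ is a union of $\O(n)$ intervals. For the same reason, \eqref{deriv} shows that $\Sigma$ is covered by $\O(nK)$ intervals $J$, on each of which $|f^{(r)}|\ge e^{-C_1K}$ for some fixed $1\le r\le C_1K$. If $|\Sigma\cap J|>0$, choose $r+1$ points of $\Sigma\cap J$ at mutual distances at least $|\Sigma\cap J|/(2r)$. The divided difference of $f$ at these points gives
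$$\frac{e^{-C_1K}}{r!}\le(r+1)e^{-\epsilon n}\Big(\frac{2r}{|\Sigma\cap J|}\Big)^r.$$
Thus $|\Sigma\cap J|=\O(K^2e^{-\epsilon n/(C_1K)})$. As $n/K\geq\sqrt n$, we obtain $|\Sigma|\le\varrho:=e^{-\epsilon n/(2C_1K)}$.

By self-similarity, $\mu$ is a convex combination of measures $\phi_*\mu$, where each $\phi$ is a similarity of $[A,B]$ into itself with ratio comparable to $\varrho$. Discard those $\phi$ for which $\phi([A,B])$ meets $\exp(\Sigma)$ or contains an endpoint of $I$. By \eqref{frostman} their total weight is $\O(n\varrho^\alpha)$. For any other $\phi$, the interval $\phi([A,B])$ is inside $I$ or disjoint from it. Let $a$ be its left endpoint. On this interval $x^n$ is comparable to $a^n$, because $n\varrho\le1$, and $|P''(x)|\ge e^{-\epsilon n}x^{n-2}$. So $F=a^{-n}P\circ\phi$ satisfies the hypotheses of \eqref{vdc} with $\Lambda=e^{2\epsilon n}$. Taking $\lambda=\xi a^n$, we conclude that
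$$\int_Ie(\xi P)\,d\mu=\O\big(n\varrho^\alpha+e^{2\kappa\epsilon n}A^{-\eta n}\big).$$
The lemma follows on choosing $\epsilon$ small enough. \qed

\subsection{Proof of Lemma \ref{local}}
We introduce two tools, both of which are needed again for Proposition \ref{step}. The first is a truncated inclusion--exclusion formula.

\begin{lemma}\label{mobius}
Let $F$ be a function of finitely many variables $\omega_i$, each of which has a distinguished value $*$. Suppose that $F$ takes values in the unit ball of a normed space. Write $\omega^S$ for $\omega$ with the variables outside $S$ set to $*$, and put
$$F_S(\omega)=\sum_{S'\subseteq S}(-1)^{\#(S\setminus S')}F(\omega^{S'}).$$
Then $F_S$ depends only on the variables in $S$, and $\|F_S\|\le2^{\#S}$. If $t=\#\{i:\omega_i\ne*\}$ and $r\geq1$, then
$$\Big\|F(\omega)-\sum_{\#S<r}F_S(\omega)\Big\|\le3^r\binom tr.$$
\end{lemma}

\begin{proof}
We have $F=\sum_SF_S$, and $F_S(\omega)=0$ if $\omega_i=*$ for some $i\in S$. So there is no error when $t<r$. When $t\ge r$ the error is at most $1+\sum_{i<r}2^i\binom ti$, and we use $\binom ti\le\binom tr\binom ri$.
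\end{proof}

The second tool is a smoothing of the points. Put $H_j=\lfloor e^{j^{10}}\rfloor$ and
$$y_{m,j}=u_m+\zeta_{m,j},$$
where the $\zeta_{m,j}$ are independent of each other and of $x$ and $U$, and $\zeta_{m,j}$ has the Fej\'er density $\sum_{|h|<H_j}(1-|h|/H_j)e(ht)$. Let $F$ be a bounded measurable function of finitely many variables $y_{m,j}$, $(m,j)\in\mathcal S$. Averaging over the $\zeta_{m,j}$ turns $F$ into a sum of at most $\prod_{(m,j)\in\mathcal S}2H_j$ terms of the form
\begin{equation}\label{fourier}
a\,e\Big(\sum_{(m,j)\in\mathcal S}h_{m,j}u_m\Big),\qquad|h_{m,j}|<H_j,\quad|a|\le\sup|F|.
\end{equation}
Such a term has $\P_n$-mean zero if some $u_m$ with $m>n$ has non-zero total frequency. The remaining non-constant terms will be estimated by Lemma \ref{osc}.

For example, let $j^{36}<m\le2^j$. Lemma \ref{osc} with $K=j^{10}$ shows that $y_{m,j}$ has density $1+\O(H_je^{-cj^{26}})\le2$ under every $\P_n$. If $[y_{m,j}]_j\ne[u_m]_j$, then either $\|\zeta_{m,j}\|>H_j^{-1/2}$, or $y_{m,j}$ is within $H_j^{-1/2}$ of a multiple of $2^{-5j}$. Therefore
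\begin{equation}\label{round}
\P_n\big([y_{m,j}]_j\ne[u_m]_j\big)=\O(2^{5j}H_j^{-1/2})\le e^{-j^{10}/3}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{local}]
Put $q=2^{5j}$ and $w=e(hu_{m_0})$, where $|h|\le q$ and $m_0\le M$. We show that
\begin{equation}\label{twisted}
|\E_n(wF)-\E_nw\cdot\E_0F|\le e^{-j^9}.
\end{equation}
By \eqref{round} we may evaluate $F$ at the points $y_{m,j}$ instead of $u_m$, at a cost of $\O(2^je^{-j^{10}/3})$. Let $r=j^{14}$. Suppose that $F'$ is a function of at most $r$ of the $y_{m,j}$ with $M<m\le2^j$. The constant term of its expansion \eqref{fourier} is $\E_0F'$. Lemma \ref{osc} with $K=j^{10}$ therefore gives
\begin{equation}\label{junta}
|\E_n(wF')-\E_nw\cdot\E_0F'|\le(2H_j)^re^{-cj^{26}}\sup|F'|\le e^{-j^{25}}\sup|F'|.
\end{equation}
Apply Lemma \ref{mobius} to $F$, with $\omega_m=y_{m,j}$ if $y_{m,j}\in E_m$ and $\omega_m=*$ otherwise. (If $E_m=\T$, let $*$ act as an arbitrary fixed point.) By \eqref{junta} with $h=0$, the mean of the truncation error under either $\P_n$ or $\P_0$ is at most
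$$3^r\Big(\frac{j^{13r}}{r!}+2^{jr}e^{-j^{25}}\Big)\le e^{-r}.$$
By \eqref{junta} again, the functions $F_S$ with $\#S<r$ contribute at most $2^{jr}2^re^{-j^{25}}$ to the difference in \eqref{twisted}. This proves \eqref{twisted}, and the case $h=0$ is \eqref{loc1}.

Now put $\psi(t)=\big(\frac{\sin\pi qt}{q\sin\pi t}\big)^2$ and $\psi_z(t)=3\psi(t-z-\frac1{2q})$. Each $\psi_z$ is a non-negative trigonometric polynomial of degree less than $q$, and the moduli of its coefficients sum to $3$. Moreover $\psi_z(t)\ge1$ when $[t]_j=z$, and $\sum_z\psi_z=3$. By \eqref{twisted},
$$\E_nF_{[u_{m_0}]_j}\le\sum_z\E_n\big(\psi_z(u_{m_0})F_z\big)\le3\max_z\E_0F_z+3qe^{-j^9},$$
which gives \eqref{loc2}.
\end{proof}

\subsection{Proof of Proposition \ref{step}}
We place the $T_j$ in separate blocks of coordinates, so that $T=\sum_jT_j$. Put
$$L=\log n,\qquad n_0=nL^{-11},\qquad J=\lceil10\log_2n\rceil,\qquad K=(16L)^{10}.$$
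Call an index $m$, and the corresponding point, \emph{old} if $m\le n$. Call a level $j$ \emph{low} if $2^j\le n_0$, \emph{middle} if $n_0<2^j\le n^{10}$, and \emph{high} if $2^j>n^{10}$ and $j^{50}<n$. The remaining levels involve no old points. There are $\O(L)$ middle levels, and each is comparable to $L$.

In Steps 1--3 we modify $\Psi(T)$ in ways that change its mean by $\O(n^{-4})$, under both $\P_n$ and $\P_{n-1}$. In Step 4 we compare the two means.

\medskip
\noindent\emph{Step 1. Linearising the high levels.} Let $j$ be high, and let $T_j^0$ be the value of $T_j$ after all old points have been deleted. For old $m\in\cN_j$, let $v_{m,j}$ be the change in the dense part of $T_j^0$ when the single point with index $m$ is put back. By \eqref{dense}, $\|v_{m,j}\|_1\le2j^{-40}$. We replace $T_j$ by
$$T_j^0+\sum_mv_{m,j}.$$
By (S3) and \eqref{loc1}, this changes the sparse part with probability $\O(2^{-j/2})$.

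For the dense part, consider a set $W$ containing $t$ old points. The error in $V_W$ vanishes if $t\le1$, and always has $\ell^1$ norm at most $3t(t-1)\sup\|V_W\|_1$. By \eqref{loc1}, applied to each pair of indices, the mean of $t(t-1)$ is at most $2n^2|W|^2\le2n^2j^64^{-j}$. Also $\sum_W\sup\|V_W\|_1\le2^jj^{-40}$. So the mean $\ell^1$ error in the dense part is $\O(n^22^{-j})$. The function $\Psi$ is bounded, and is $1$-Lipschitz for the $\ell^1$ norm. Summing over the high levels, the total cost is $\O(n^{-5})$.

\medskip
\noindent\emph{Step 2. Expansion and truncation.} Give the space of smooth functions with uniformly bounded derivatives the norm $\sup_\alpha\|\partial^\alpha\Psi\|_\infty$. The translations $\tau_v\Psi=\Psi(\cdot+v)$ are commuting isometries of this space, and $\|\tau_v-1\|\le\|v\|_1$. We have $\Psi(T)=(\tau_T\Psi)(0)$.

If a finite family of vectors satisfies $\sum_i\|v_i\|_1\le R/10$ for an integer $R\ge2$, then
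\begin{equation}\label{trunc}
\Big\|\prod_i\tau_{v_i}-\sum_{\#S<R}\ \prod_{i\in S}(\tau_{v_i}-1)\Big\|\le\sum_{l\ge R}\frac{(R/10)^l}{l!}\le e^{-R}.
\end{equation}
For middle and high $j$ put $R_j=\lceil20\min(n,2^j)j^{-40}\rceil\ge n^{1/5}$. We apply \eqref{trunc} to each of the following families.
\begin{enumerate}[(a)]
\item For each middle $j$, the vectors $V_W-V_W^0$, where $V_W^0$ is the value of $V_W$ after the old points have been deleted. Such a vector vanishes unless $W$ contains an old point. So \eqref{dense} allows us to take $R=R_j$.
\item For each high $j$, the vectors $v_{m,j}$ with $j^{10}\le\delta(n-m)$. Again we take $R=R_j$.
\item All remaining vectors $v_{m,j}$, taken as one family. Their norms sum to at most $\sum_{j\text{ high}}2j^{-40}(j^{10}/\delta+1)\le1$. We take $R=\lceil4L\rceil$.
\end{enumerate}
Each truncated product is within $e^{-R}$ of an isometry. Hence the product of all of them differs from the product of the original translations by $\O(n^{-4})$ in norm. This holds for any choice of configurations at the various levels.

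It remains to treat the sparse parts of the middle levels. Partition $\T$ into dyadic arcs $b$ of equal length, comparable to $n^{-1/2}$. Every window of a middle level lies in one of these arcs. Let $w_b$ be the sum of $V'_W$ over all middle levels and all their windows $W\subseteq b$. Put $R'=\lceil L^7\rceil$, and replace $\prod_b\tau_{w_b}$ by
\begin{equation}\label{sparsetrunc}
\sum_{\#S<R'}\ \prod_{b\in S}(\tau_{w_b}-1).
\end{equation}
By Lemma \ref{mobius}, with $*=0$, the error has norm at most $3^{R'}\binom t{R'}$, where $t=\#\{b:w_b\ne0\}$.

To bound its mean, take $R'$ pairwise disjoint windows $W_i$ of middle levels $j_i$. We claim that
\begin{equation}\label{decouple}
\P_0(V'_{W_i}\ne0\text{ for all }i)\le2\prod_i\P_0(V'_{W_i}\ne0).
\end{equation}
Let $S_i=\{m\in\cN_{j_i}:U_m\in W_i\}$. These sets are disjoint, and by (S1) we need only consider $\#S_i\le J^8$. Using $1-\sum p_i\le\prod(1-p_i)$, the probability that they take prescribed values of this kind is at most
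$$\prod_i|W_i|^{\#S_i}(1-|W_i|)^{\#\cN_{j_i}-R'J^8}.$$
Since $R'J^8\sum_i|W_i|=o(1)$, this is at most twice the product of the individual probabilities. Given all the $S_i$, the points indexed by them are independent and uniform in their respective windows. This proves \eqref{decouple}.

Lemma \ref{local} applies at level $J$, with $M=J^{36}$, to the event on the left of \eqref{decouple}, because $\sum_i2^{j_i}|W_i|\le2J^6R'\le J^{13}$. There are $e^{\O(L^8)}$ choices of the windows. By (S2), the mean of $3^{R'}\binom t{R'}$ is therefore at most
$$3^{R'}\Big(\frac{2J^{6R'}}{R'!}+e^{\O(L^8)-J^9}\Big)\le n^{-4}.$$

We have now replaced $\Psi(T)$ by $\Phi=(\tau_v\Pi\Psi)(0)$. Here $\Pi$ is the product of \eqref{sparsetrunc} and the truncated products from (a)--(c). The vector $v$ collects the low levels and all the terms that involve no old points.

\medskip
\noindent\emph{Step 3. Smoothing.} Whatever configurations are inserted at the various levels, $|\Phi|\le e^{\O(L^8)}$. Indeed \eqref{sparsetrunc} obeys this bound, and the rest of $\Pi$ has norm at most $2$. For all middle and high $j$, and all $m\in\cN_j$ with $n_0<m\le n$, we now replace $[u_m]_j$ by $[y_{m,j}]_j$. By \eqref{round} this changes $\Phi$ with probability at most $e^{-cL^{10}}$, so it changes the mean by $\O(n^{-4})$.

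\medskip
\noindent\emph{Step 4. Comparing the means.} Fix the values of $U_m$ for $m>n$, and multiply out $\Pi$. At level $j$ there are at most $e^{j^4}$ sets $W$. So the logarithm of the number of terms is
$$\O\Big(\sum_{j\text{ middle}}j^4R_j+\sum_{j\text{ high}}LR_j+L^8\Big)=\O(nL^{-35}).$$
The factors $\tau_{v_i}-1$ from (a)--(c) have norm at most $1$, so each term of $\Phi$ has the form $2^{R'}F$ with $|F|\le1$. Put $r=\lceil nL^{-33}\rceil$. The proposition will follow once we show that
\begin{equation}\label{goal}
|\E_nF-\E_{n-1}F|\le3e^{-r}.
\end{equation}
The function $F$ depends on three groups of variables.
\begin{enumerate}[(1)]
\item The roundings $[u_m]_j$ with $m\le n_0$ and $j<n^{1/50}$.
\item A fixed set of variables $y_{m,j}$ with $j$ high. For each $j$, fewer than $R_j$ of them come from (b). At most $4L$ in total come from (c).
\item The variables $y_{m,j}$ with $j$ middle and $n_0<m\le n$. These are seen only in a set $E_j$, made up of fewer than $R_j$ sets $W$ and fewer than $R'$ arcs $b$.
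\end{enumerate}
In (3) we have $|E_j|=\O(L^{-37})$, and so $\sum_j|E_j|\le L^{-35}$.

We apply Lemma \ref{mobius} to group (3), holding groups (1) and (2) fixed. Here $\omega_m=*$ if $y_{m,j}\notin E_j$ for all middle $j$, and $\omega_m=(y_{m,j})_{j\text{ middle}}$ otherwise. Consider the event that $\omega_m\ne*$ for $r$ given indices. Its expansion \eqref{fourier} has $e^{\O(rL^{11})}$ terms. Those in which every $u_m$ has total frequency zero add up to the $\P_0$-probability of the event, which is at most $L^{-35r}$. In the other terms all frequencies are at most $e^K$, so by Lemma \ref{osc} each has mean of modulus at most $e^{-cn_0/K}$. Now $rL^{11}=\O(nL^{-22})$, whereas $n_0/K$ is comparable to $nL^{-21}$. So the event has probability at most $2L^{-35r}$ under $\P_n$ and $\P_{n-1}$. The mean truncation error is thus at most
$$3^r\binom nr\,2L^{-35r}\le2(3eL^{-2})^r\le e^{-r}.$$

We are left with at most $n^r$ functions $F_S$, each bounded by $2^r$ and involving $\O(rL)$ variables from group (3). Divide $[A,B]$ into $e^{\O(n_0)}$ intervals $I$ on each of which all the roundings in group (1) are constant functions of $x$. On each interval expand $F_S$ as in \eqref{fourier}. The logarithm of the number of terms is
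$$\O\Big(rL^{11}+\sum_{j\text{ high}}j^{10}R_j+Ln^{1/5}\Big)=\O(n_0).$$
Altogether we obtain a combination of functions
$$\mathbf 1_I(x)\,e\Big(\sum_{m\le n}h_mu_m\Big),$$
and the moduli of the coefficients sum to $e^{\O(n_0)}$.

If $h_n=0$, such a function has the same mean under $\P_n$ and $\P_{n-1}$. If $h_n\ne0$, its $\P_{n-1}$-mean is zero. To bound its $\P_n$-mean, note that $|h_m|\le\sum_{j<n^{1/50}}H_j\le e^{\sqrt n}$ for every $m$. Apart from the at most $4L\le K/L$ indices coming from (c), we even have
$$|h_m|\le\sum_{j\le J}H_j+\sum_{j^{10}\le\delta(n-m)}H_j\le e^{K+\delta(n-m)}.$$
So Lemma \ref{osc} bounds the $\P_n$-mean by $e^{-cn/K}$. Hence
$$|\E_nF-\E_{n-1}F|\le2e^{-r}+\exp\big(\O(nL^{-11})-cn/K\big)\le3e^{-r}.$$
This is \eqref{goal}, and Proposition \ref{step} follows. \qed

\subsection{Proof of Theorem \ref{coupling}}
Let $\gamma$ be the probability density on $\R$ proportional to
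$$\prod_{l=1}^\infty\Big(\frac{\sin(z/(4l^2))}{z/(4l^2)}\Big)^2.$$
Each factor with $8l^2\le|z|$ is at most $1/4$, so $\gamma(z)=\O(e^{-c\sqrt{|z|}})$. Also $\gamma$ has exponential type at most $\pi^2/12<1$. Bernstein's inequality in $L^1$ therefore gives $\|\gamma^{(r)}\|_{L^1}\le1$ for all $r\ge0$.

Let $Z_j\in\R^{D_j}$ be random vectors whose coordinates have density $\gamma$ and are independent of each other and of everything else. Put $Y_j=T_j+Z_j$. Since $D_j\le e^{j^3}$, the Borel--Cantelli lemma shows that almost surely $\|Z_j\|_\infty\le j^7/2$ for all large $j$.

Let $i$ be large and $i'\ge i$. Let $T$, $Z$ and $Y$ be the vectors formed from the levels $i\le j\le i'$. For measurable $\varphi$ with $|\varphi|\le1$, the function $\Psi(v)=\E\varphi(v+Z)$ satisfies the hypothesis of Proposition \ref{step}. Only the indices $i^{50}<m\le2^{i'}$ enter $T$. Hence
$$|\E_\infty\varphi(Y)-\E_0\varphi(Y)|\le\sum_{n>i^{50}}n^{-2}\le i^{-50}.$$
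This bound does not depend on $i'$. So the total variation distance between the laws of $(Y_j)_{j\ge i}$ under $\P_\infty$ and under $\P_0$ tends to zero as $i\to\infty$.

By a theorem of Goldstein \cite{Gol} (see also \cite[Chapter 4]{Tho}), two random sequences in a Polish space with this property can be coupled so that almost surely they agree from some index onwards. Using regular conditional distributions, we adjoin $x$ and its noise to the first sequence, and $U$ and its noise $(Z'_j)$ to the second. Then almost surely $T_j(X)+Z_j=T_j(U)+Z'_j$ for all large $j$, and Theorem \ref{coupling} follows. \qed

\section{Proof of Theorem \ref{main}}\label{sec3}

Level $j$ will take care of the times $2^{j-1}<N\le2^j$, and $N$ always lies in this range below. Put $\rho=2^{-5j}$. The \emph{gaps at time $N$} of a configuration are the closed arcs between neighbouring points with index at most $N$, where equal points are ordered by index.

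A \emph{dyadic box} in $\{0,\dots,2^{5j}-1\}^d$ is a product of dyadic intervals of integers. Every point lies in $(5j+1)^d$ dyadic boxes, and every product of intervals is a disjoint union of at most $(10j)^d$ of them. We build $T_j$ from three sets of coordinates.

\medskip
\noindent\emph{Correlations.} Let $1\le k\le j$ and $\sigma\in\{1,2,4,\dots,2^j\}$. Consider the tuples of distinct indices $(m_1,\dots,m_k)$ such that $\|z_{m_i}-z_{m_1}\|\le\sigma2^{-j}$ for all $i$, and such that each $z_{m_i}$ lies in a cell containing at most $j$ points. Give such a tuple the label
$$\Big(\max_im_i,\ \frac{z_{m_1}}\rho,\ \frac{z_{m_2}-z_{m_1}}\rho,\ \dots,\ \frac{z_{m_k}-z_{m_1}}\rho\Big),$$
with differences taken in $[0,1)$. For each $k$, each $\sigma$ and each dyadic box we introduce one coordinate. It equals $\sigma^{1-k}j^{-50k}$ times the number of tuples with label in the box.

The contribution of the tuples lying in a given ordered $k$-tuple of cells is local to the union of these cells. Its $\ell^1$ norm is at most $\sigma^{1-k}j^{-50k}j^k(5j+1)^{k+1}$. A given cell occurs in at most $k(3\sigma)^{k-1}$ relevant tuples of cells. Summing over $k$ and $\sigma$, the contribution to the left side of \eqref{dense} is $\O(j^{-46})$.

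\medskip
\noindent\emph{Gaps.} For a cell $c$, let $W$ be the union of $c$ and the next $j^2$ cells. We ignore $c$ if some cell of $W$ contains more than $j$ points. Otherwise consider the ordered pairs of points which at some time bound a gap that starts in $c$ and has length at most $j^22^{-j}$. There are $\O(j^4)$ such pairs. Each bounds a gap during an interval of times $[N_1,N_2]$, and we label it $(N_1,N_2,\text{length}/\rho)$. For each dyadic box we introduce one coordinate, equal to $j^{-50}$ times the number of labels in the box, summed over $c$. The contribution of $c$ is $W$-local and has norm $\O(j^{-43})$. So the contribution to \eqref{dense} is $\O(j^{-41})$.

The coordinates defined so far therefore form a dense statistic.

\medskip
\noindent\emph{Extreme gaps.} Put $\ell_N=(\log N-2\log\log N)/N$. Call a gap at time $N$ \emph{long} if its length is at least $\ell_N$, \emph{short} if its length is at most $j^24^{-j}$, and \emph{extreme} in either case. Let $\mathcal E_c$ be the event that at some time an extreme gap meets the cell $c$. It is determined by the points within $j^2$ cells of $c$. We claim that
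\begin{equation}\label{extreme}
\P_0(\mathcal E_c)=\O(j^42^{-j}),
\end{equation}
and that this remains true if the points with index at most $n$ are deleted, for any $n\le2^{j/10}$.

For short gaps, a union bound over pairs gives $\O(j^22^{-j})$. For long gaps, divide the times into $j$ ranges $(N',N'']$ with $N''-N'\le2^j/j$. Suppose a long gap meets $c$ at a time in such a range. Then one of $\O(j)$ runs of $\lfloor2^j\ell_{N''}\rfloor-2$ consecutive cells near $c$ contains no point with index at most $N'$. For each run this has probability at most
$$\exp\big(-(N'-2^{j/10}-j^{50})(\ell_{N''}-3\cdot2^{-j})\big)=\O(j^22^{-j}).$$
This proves \eqref{extreme}.

For a window $W$, let $V'_W$ have one coordinate for each time $N$ and each multiple $\lambda\le1$ of $\rho$. This coordinate is $j^8$ times the number of extreme gaps at time $N$ that have length $\lambda$ and are contained in $W$. We set $V'_W=0$ if $W$ contains more than $j^8$ points. Then (S1) holds, and (S2) follows from \eqref{extreme}.

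For (S3), suppose that the deletion changes $V'_W(U)$. The probability that $W$ contains more than $j^8$ points is at most $e^{-j^8}$. Outside this event, $W$ contains a deleted point, and it contains an extreme gap before or after the deletion. So either a deleted point in $W$ is within $j^24^{-j}$ of another point, or $W$ contains a deleted point and meets an extreme gap of the remaining points. By independence and \eqref{extreme}, this has probability
$$\O\big(n|W|(j^22^{-j}+j^4|W|)\big)=\O(nj^{10}2^{-j}|W|),$$
and (S3) follows.

\medskip
The total number of coordinates is $e^{\O(j^2)}$, so Theorem \ref{coupling} applies. We work with the coupling that it provides. Almost surely, both $u=X$ and $u=U$ have the following properties, the first three for all large $j$.
\begin{enumerate}[(P1)]
\item No cell contains more than $j$ points of the configuration.
\item Every extreme gap is contained in a window.
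\item No extreme gap meets a cell that contains some $u_m$ with $m\le j^{50}$.
\item We have $\inf_{m\ne m'}(mm')^{3/2}\|u_m-u_{m'}\|>0$.
\end{enumerate}
Each follows from Lemma \ref{local}, with $M=j^{50}$, and the Borel--Cantelli lemma. Property (P1) fails with probability at most $2^j(1/j!+e^{-j^9})$. If (P2) fails, then $\mathcal E_c$ occurs for the first cell of some window, and by \eqref{loc1} and \eqref{extreme} this has probability $\O(j^{-2})$. By \eqref{loc2} and \eqref{extreme}, (P3) fails with probability $\O(j^{54}2^{-j})$. For (P4), let $m<m'$ with $m'$ large, and put $j=\lceil\log_2m'\rceil$. Using \eqref{loc1} if $m>j^{50}$ and \eqref{loc2} otherwise, the event $\|u_m-u_{m'}\|\le(mm')^{-3/2}$ has probability $\O((mm')^{-3/2})$, which is summable. The points are almost surely distinct because $\mu$ has no atoms, so (P4) follows.

For $U$ we need one more property. It fails with probability $\O(2^{4j}\rho)$, so almost surely it holds for all large $j$.
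\begin{enumerate}
\item[(P5)] No arc of length $4\rho$ contains two of the points $U_m$ with $m\le2^j$, or two of the differences $U_m-U_{m'}$ with $m\ne m'$ and $m,m'\le2^j$.
\end{enumerate}
From now on $j$ is large enough for all these properties and for the conclusion of Theorem \ref{coupling}.

\begin{proof}[Proof of (i)]
Let $\sigma$ be the least power of two with $\sigma\ge\min(2s+2,2^j)$, so that $\sigma\le4(1+s)$. By (P1), at most $Q=2\sigma j^{50}$ of the first $2^j$ points lie within $\sigma2^{-j}$ of any given position. If $k>j$, both counts in (i) are at most $2^jQ^{k-1}\le\sigma^{k-1}j^{51k}$, which suffices. So let $k\le j$.

Write $\overline C_N$ for the count $C_N$ formed from the configuration, that is, after rounding and after deleting the indices up to $j^{50}$. Let $\mathbf I^t$ be obtained by enlarging each arc by $t$ at both ends, or shrinking it if $t<0$. By (P1), $\overline C_N(u,\mathbf I^{\pm\rho})$ is the number of labels in a disjoint union of at most $2^k(10j)^{k+1}$ dyadic boxes. Hence
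$$|\overline C_N(X,\mathbf I^{\pm\rho})-\overline C_N(U,\mathbf I^{\pm\rho})|\le2^k(10j)^{k+1}\sigma^{k-1}j^{50k+7}\le\sigma^{k-1}j^{60k}.$$
Rounding moves each point and each difference by less than $\rho$. At most $kj^{50}Q^{k-1}$ of the relevant tuples involve a deleted index. With $\Delta=\sigma^{k-1}j^{60k}+kj^{50}Q^{k-1}$ we obtain
$$C_N(U,\mathbf I^{-2\rho})-\Delta\le C_N(X,\mathbf I)\le C_N(U,\mathbf I^{2\rho})+\Delta.$$
By (P5), $C_N(U,\mathbf I^{\pm2\rho})$ differs from $C_N(U,\mathbf I)$ by at most $2kQ^{k-1}$. The total error is thus at most $2\sigma^{k-1}j^{60k}$. Since $j\le2\log N$, this is at most $(1+s)^{k-1}(\log N)^{61k}$ for large $N$, uniformly in $k$ and $s$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $r\le j^22^{-j}$. By (P1), the number of gaps of the configuration at time $N$ with length at most $r$ is the number of labels with $N_1\le N\le N_2$ and length at most $r$. These numbers for $X$ and $U$ differ by at most $(10j)^3j^{57}$. Restoring the deleted indices changes a gap count by $\O(j^{50})$. Undoing the rounding changes each length by less than $\rho$. By (P5), at most one gap of $U$ has length within $2\rho$ of a given number. Therefore
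$$G_N(X,r)-G_N(U,r)=\O(j^{60})\qquad\text{for }r\le r_0:=j^22^{-j-1}.$$
By Devroye's theorem, that is \eqref{devroye} for $U$, we have $G_N(U,r_0)=N$ for large $N$. Both counts increase with $r$ and never exceed $N$, so the estimate extends to $r>r_0$.
\end{proof}

\begin{proof}[Proof of (iii)]
The sparse coordinates are multiples of $j^8$, so they are equal for $X$ and $U$. By (P1) and (P2), at each time $N$ the two configurations have the same list of lengths of extreme gaps.

By \eqref{devroye} for $U$, this list contains a long gap. So the two configurations have largest gaps of equal length. By (P3), these gaps survive when the deleted indices are restored. Undoing the rounding gives $|g_N^+(X)-g_N^+(U)|\le2\rho\le N^{-4}$.

By \eqref{mingap} at time $2^{j-1}$ and the Borel--Cantelli lemma, almost surely $g_N^-(U)\le j4^{-j}$ for large $j$. By (P4), in either sequence a point with index at most $j^{50}$ is further than $2j^24^{-j}$ from all other points with index at most $2^j$. So the list contains a short gap, and the deleted indices play no role in either minimum. Thus $|g_N^-(X)-g_N^-(U)|\le2\rho\le N^{-4}$. Theorem \ref{main} is proved.
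\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec4}

We encode the close pairs of a sequence as a planar point set. A counting argument shows that the set arising from $U$ is far from every set arising from a base $x$. Hal\'asz's Riesz product method \cite{Hal} then converts this into a lower bound.

Fix $B\ge2$ and $0<\epsilon<1$, and let $q$ be a sufficiently large integer depending on them. Let $j$ be large, and put $M=2^j$ and $J=\lfloor j/2\rfloor$. For a sequence $u$, let $\cP(u)$ be the multiset of those points
$$\Big(\frac{n-M}M,\ 2M\|u_n-u_m\|\Big),\qquad M<n\le2M,\quad1\le m<n,$$
which lie in $[0,1]^2$. We say that such a point is \emph{produced} by $n$. Let $D(a,b)$ be the number of points of $\cP(U)$ in $[0,a]\times[0,b]$ minus the corresponding number for $\cP(X)$. Each of these numbers is half the difference of two pair counts, at times $M+\lfloor aM\rfloor$ and $M$. Hence
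\begin{equation}\label{DR}
\sup|D|\le\max_{M\le N\le2M}\ \sup_{0\le s\le1}N|R_N(X,s)-R_N(U,s)|.
\end{equation}
We shall show that, with probability at least $1-8\epsilon$,
\begin{equation}\label{aim}
\sup|D|\ge10^{-6}2^{-q}J\qquad\text{for all }x\in(1,B].
\end{equation}
By Fatou's lemma, \eqref{aim} then holds for infinitely many $j$ with probability at least $1-8\epsilon$. Since $\epsilon$ and $B$ are arbitrary, the theorem follows from \eqref{DR}.

For $1\le i\le J$, partition $(0,1]^2$ into rectangles of \emph{shape $i$}. These are dyadic, open on the left and below, and have size $2^{-i}\times2^{i-j-q}$. The \emph{core} of a rectangle is the concentric half-open rectangle with half its width and half its height. With probability at least $1-8\epsilon$, the following four statements hold.
\begin{enumerate}[(1)]
\item We have $\#\cP(U)\le2M$, and for each shape at least $M/5$ points of $\cP(U)$ lie in cores.
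\item Summed over the shapes, the number of points of $\cP(U)$ that share their rectangle with another point of $\cP(U)$ is at most $JM/20$.
\item We have $\sum_n\nu_n^2\le M/\epsilon$, where $\nu_n$ is the number of points of $\cP(U)$ produced by $n$.
\item Let $x\in(1,B]$ satisfy $\#\cP(X)\le3M$, and let $\Omega$ be the union of the rectangles of a given shape that meet $\cP(X)$. Then at most $\epsilon M/400$ indices $n$ produce a point of $\cP(U)$ in $\Omega$.
\end{enumerate}

To see this, note that the distances $\|U_n-U_m\|$ are pairwise independent. The mean of $\#\cP(U)$ is at most $3M/2$, and the mean number of points in cores is at least $M/4$. By Chebyshev's inequality, (1) fails with probability $\O(J/M)$. The count in (2) has mean at most $4JM2^{-q}$, and $\E\nu_n^2\le6$. By Markov's inequality, (2) and (3) fail with probability at most $\epsilon$ and $6\epsilon$ respectively.

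For (4), observe that as $x$ varies, $\Omega$ changes only when one of the monotone functions $\xi(x^n-x^m)$ is a multiple of $2^{-2j-q-1}$. So for large $j$ there are at most $B^{3M}$ possible sets $\Omega$, each of area at most $3\cdot2^{-q}$. Fix one of them, and let $\Omega_n$ be its vertical section at $(n-M)/M$. Given $U_1,\dots,U_{n-1}$, the index $n$ produces a point in $\Omega$ with probability at most $2|\Omega_n|$. These bounds sum to at most $6M2^{-q}$. So the probability that at least $k=\lceil\epsilon M/400\rceil$ indices do so is at most $(6eM2^{-q}/k)^k$. This is less than $B^{-4M}$ if $q$ is large enough, and a union bound gives (4).

Now assume (1)--(4), and let $x\in(1,B]$. If $\#\cP(X)>3M$, then $|D(1,1)|\ge M$ and \eqref{aim} holds. Otherwise (3), (4) and the Cauchy--Schwarz inequality show that for each shape at most $M/20$ points of $\cP(U)$ lie in $\Omega$. Call a rectangle \emph{good} if it contains no point of $\cP(X)$ and exactly one point of $\cP(U)$, and this point lies in its core. By (1) and (2), there are at least $JM/10$ good rectangles.

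Let $h_Q$ be the Haar function of a rectangle $Q$, with values $\pm1$ on $Q$. A single point contributes nothing to $\int Dh_Q$ if it lies outside $Q$. Its contribution always has modulus at most $|Q|/4$, and has modulus at least $|Q|/16$ if the point is in the core. Let $f_i=\sum_Q\pm h_Q$, summed over the rectangles of shape $i$, with signs chosen so that $\pm\int Dh_Q\ge0$. Counting only good rectangles,
$$\sum_{i=1}^J\int Df_i\ge\frac{J2^{-q}}{160}.$$
For $i_1<\dots<i_v$, the product $f_{i_1}\cdots f_{i_v}$ is a signed sum of the Haar functions of the dyadic rectangles of size $2^{-i_v}\times2^{i_1-j-q}$. It therefore has integral zero. As there are at most $5M$ points in total,
$$\Big|\int Df_{i_1}\cdots f_{i_v}\Big|\le2^{1-q-(i_v-i_1)}.$$
Take $\lambda=10^{-3}$ and $F=\prod_{i=1}^J(1+\lambda f_i)-1$. The product is non-negative and has integral one, so $\int|F|\le2$. Expanding it and grouping the terms by $d=i_v-i_1$, we find
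$$2\sup|D|\ge\int DF\ge J2^{-q}\Big(\frac\lambda{160}-2\lambda^2\sum_{d\ge1}2^{-d}(1+\lambda)^{d-1}\Big)\ge2\cdot10^{-6}2^{-q}J.$$
This proves \eqref{aim}, and with it Theorem \ref{lower}. \qed

\begin{thebibliography}{99}

\bibitem{A} C. Aistleitner, \emph{Quantitative uniform distribution results for geometric progressions}, Israel J. Math. 204 (2014), 155--197.

\bibitem{AB} C. Aistleitner and S. Baker, \emph{On the pair correlations of powers of real numbers}, Israel J. Math. 242 (2021), 243--268.

\bibitem{ABTY} C. Aistleitner, S. Baker, N. Technau and N. Yesha, \emph{Gap statistics and higher correlations for geometric progressions modulo one}, Math. Ann. 385 (2023), 845--861.

\bibitem{ACWW} A. Algom, Y. Chang, M. Wu and Y.-L. Wu, \emph{Van der Corput and metric theorems for geometric progressions for self-similar measures}, arXiv:2401.01120.

\bibitem{AGHP} N. Alon, O. Goldreich, J. H{\aa}stad and R. Peralta, \emph{Simple constructions of almost $k$-wise independent random variables}, Random Structures Algorithms 3 (1992), 289--304.

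\bibitem{BB} S. Baker and A. Banaji, \emph{Polynomial Fourier decay for fractal measures and their pushforwards}, Math. Ann. 392 (2025); arXiv:2401.01241.

\bibitem{Dev} L. Devroye, \emph{A log log law for maximal uniform spacings}, Ann. Probab. 10 (1982), 863--868.

\bibitem{DKN} I. Diakonikolas, D. M. Kane and J. Nelson, \emph{Bounded independence fools degree-2 threshold functions}, Proceedings of FOCS 2010; arXiv:0911.3389.

\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi and G. N. Rothblum, \emph{Differential privacy under continual observation}, Proceedings of STOC 2010, 715--724.

\bibitem{FL} D.-J. Feng and K.-S. Lau, \emph{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. 92 (2009), 407--428.

\bibitem{Gol} S. Goldstein, \emph{Maximal coupling}, Z. Wahrsch. Verw. Gebiete 46 (1979), 193--204.

\bibitem{Hal} G. Hal\'asz, \emph{On Roth's method in the theory of irregularities of point distributions}, in: Recent Progress in Analytic Number Theory, Vol. 2, Academic Press, 1981, 79--94.

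\bibitem{Holst} L. Holst, \emph{On the lengths of the pieces of a stick broken at random}, J. Appl. Probab. 17 (1980), 623--634.

\bibitem{HKK} J.-T. Hsieh, D. M. Kane, P. K. Kothari, J. Li, S. Mohanty and S. Tiegel, \emph{Rigorous implications of the low-degree heuristic}, arXiv:2601.05850.

\bibitem{JJ} S. R. Jammalamadaka and S. Janson, \emph{Limit theorems for a triangular scheme of $U$-statistics with applications to inter-point distances}, Ann. Probab. 14 (1986), 1347--1358.

\bibitem{Koks} J. F. Koksma, \emph{Ein mengentheoretischer Satz \"uber die Gleichverteilung modulo Eins}, Compositio Math. 2 (1935), 250--258.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I}, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131.

\bibitem{PY} Y. Peres and B. Yang, \emph{Maximal volume of convex bodies avoiding random points and lacunary dilates}, arXiv:2610.09790.

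\bibitem{RZ} Z. Rudnick and A. Zaharescu, \emph{The distribution of spacings between fractional parts of lacunary sequences}, Forum Math. 14 (2002), 691--712.

\bibitem{Tho} H. Thorisson, \emph{Coupling, Stationarity, and Regeneration}, Springer, New York, 2000.

\end{thebibliography}

\end{document}
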